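\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Spaces of Baire-1 Functions]{Isomorphic Classification of the Small Baire Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact metric space $K$, let $\B^\xi(K)$ be the Banach space of bounded
Baire-$1$ functions whose oscillation index is at most $\omega^\xi$. We classify
these spaces up to isomorphism and up to complemented embedding, for all $K$ and
all $\xi$. Unless the space consists of all bounded functions on $K$, its
isomorphism type determines $\xi$. For successor $\xi$ the only other invariant
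is the isomorphism type of $C(K)$. For limit $\xi$ there are further
isomorphisms, governed exactly by the last term of the Cantor normal form of
$\xi$. We also show that every operator on $\B^\xi[0,1]$ acts as a
multiplication on some Cantor set, and deduce that the space of all bounded
Baire-$1$ functions on $[0,1]$ is primary.
\end{abstract}
\maketitle

\section{Preliminaries}

Throughout, $K$ and $L$ are compact metric spaces, scalars are real, and
operators are bounded and linear. With the supremum norm, the bounded functions
on $K$ that are pointwise limits of sequences of continuous functions form a
Banach space $\B(K)$. Kechris and Louveau \cite{K-L} used the oscillation index
to write $\B(K)$ as the union of a transfinite chain of closed subalgebras, the
small Baire classes. The first of them is the space $B_{1/2}(K)$ of Haydon, Odell
and Rosenthal \cite{H-O-R}, and Leung and Tang \cite{L-T} determined how each is
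generated from the smaller ones by pointwise limits. The purpose of this paper is
to find out how much of the index, and how much of $K$, can be recovered from the
Banach space alone.

We need the index on an arbitrary separable metrizable space $W$. Given
$f:W\to\mathbb R$ and $\e>0$, put $W^0(f,\e)=W$. A point of $W^\alpha(f,\e)$
belongs to $W^{\alpha+1}(f,\e)$ if each of its neighborhoods contains points
$x_1,x_2\in W^\alpha(f,\e)$ with $|f(x_1)-f(x_2)|\ge\e$. Intersections are taken
at limit ordinals. The \textbf{oscillation index} $\beta_W(f,\e)$ is the first
$\alpha$ for which $W^\alpha(f,\e)$ is empty, or $\omega_1$ if there is none. For
$1\le\xi\le\omega_1$, let
\[
\B^\xi(W)=\{f\in\ell_\infty(W):\beta_W(f,\e)<\omega^\xi\text{ for all }\e>0\}.
\]
By compactness, $\beta_K(f,\e)$ is never a countable limit ordinal. Hence
$\B^\xi(K)$ is the small Baire class of \cite{K-L,L-T} when $\xi$ is countable,
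while $\B^{\omega_1}(K)=\B(K)$ by Baire's theorem.

The Cantor--Bendixson derivatives $A^{(\alpha)}$ of a separable metrizable space
$A$ are always computed within $A$ itself. The \textbf{rank} $r(A)$ is the first
$\alpha$ with $A^{(\alpha)}=\emptyset$, or $\omega_1$ if there is none. If $K$ is
countably infinite, define $\tau(K)$ by
\[
\omega^{\tau(K)}<r(K)<\omega^{\tau(K)+1}.
\]
If $K$ is uncountable, put $\tau(K)=\omega_1$. A Banach space $X$ is
\emph{primary} if $X=Y\oplus Z$ implies that $Y$ or $Z$ is isomorphic to $X$. For
continuous functions, the following results are classical.

\begin{theorem}\label{classical}
Let $K$ and $L$ be infinite.
\begin{enumerate}
\item \emph{(Bessaga and Pe\l czy\'nski \cite{B-P}, Milutin \cite{M})} $C(K)$ and
$C(L)$ are isomorphic if and only if $\tau(K)=\tau(L)$.
\item \emph{(Lindenstrauss and Pe\l czy\'nski \cite{L-P})} $C[0,1]$ is primary.
\end{enumerate}
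\end{theorem}

For spaces of Baire functions, the closest earlier work is that of Bade and of
Dashiell, which concerns the full Baire classes on $[0,1]$. Bade \cite{B} proved
that the bounded functions of class $\alpha$ are uncomplemented among those of
any higher class. Dashiell \cite{D} proved that, for countable $\alpha\ge1$, they
do not form a space isomorphic to a complemented subspace of the space of all
bounded Baire functions. Isometries were studied by Jayne \cite{J}. We know of no
earlier result on the isomorphic classification of the small Baire classes.

If $K$ is infinite and $\xi>\tau(K)$, then $\B^\xi(K)=\ell_\infty(K)$ (Lemma
\ref{small}). If $\xi\le\tau(K)$, then $\B^\xi(K)$ is not isomorphic to
$\ell_\infty$ (Corollary \ref{notinj}). Our main theorem therefore covers all the
remaining cases. Let $\ell(\xi)$ be the last term of the Cantor normal form of
$\xi$, that is, the unique power of $\omega$ such that $\xi=\xi'+\ell(\xi)$ for
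some $\xi'$. Thus $\ell(\xi)=1$ exactly when $\xi$ is a successor.

\begin{theorem}\label{main}
Let $1\le\xi\le\tau(K)$ and $1\le\eta\le\tau(L)$.
\begin{enumerate}
\item $\B^\xi(K)$ is isomorphic to a complemented subspace of $\B^\eta(L)$ if and
only if $\xi=\eta$ and $\tau(K)<\tau(L)+\ell(\xi)$.
\item $\B^\xi(K)$ is isomorphic to $\B^\eta(L)$ if and only if
\[
\xi=\eta\quad\text{and}\quad\tau(K)+\ell(\xi)=\tau(L)+\ell(\xi).
\]
When this holds and $K$, $L$ are countable, some bijection of $K$ onto $L$
induces an isometry between the two spaces.
\end{enumerate}
\end{theorem}

For instance, $B_{1/2}(K)$ and $B_{1/2}(L)$ are isomorphic precisely when $C(K)$
and $C(L)$ are. On the other hand, the spaces
$\B^\omega[0,\omega^{\omega^{\omega+n}}]$, $n<\omega$, are all isometric, although
the corresponding spaces of continuous functions are pairwise non-isomorphic.
Part (1) also shows that a small Baire class on $[0,1]$ has no complemented copy
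in a larger one, however it is embedded.

When $K$ is countable, $\B^\xi(K)$ is a subspace of $\ell_\infty$. For uncountable
$K$, embeddability is described by the next theorem.

\begin{theorem}\label{embed}
Let $K$ be uncountable and $1\le\xi,\eta\le\omega_1$. If there is an injective
operator from $\B^\xi(K)$ into $\B^\eta(L)$, then $L$ is uncountable and
$\xi\le\eta$. Conversely, under these two conditions there is an isomorphic
embedding.
\end{theorem}

In the last section we obtain a counterpart of Theorem \ref{classical}(2).

\begin{theorem}\label{primary}
Let $K$ be uncountable and $1\le\xi\le\omega_1$. For every operator $T$ on
$\B^\xi(K)$, the identity factors through $T$ or through $I-T$. The algebra of
operators on $\B^\xi(K)$ has a unique maximal ideal, and $\B(K)$ is primary.
\end{theorem}

The isomorphisms are constructed in \S3. The obstacle in the other direction is
that an operator between these spaces is given by finitely additive measures, so
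that it need not respect pointwise limits. In \S4 and \S5 we extract from a
complemented embedding a disjoint family of subsets of $L$, indexed by points of
$K$. Its unions over sets of small rank have small oscillation index, but a
certain other union does not. In \S6 and \S7 we show that such a family forces
the conditions of Theorem \ref{main}.

We write $\chi_E$ for the indicator function of $E$ and $e_x$ for
$\chi_{\{x\}}$. A function on a subset of $K$ is identified with its extension by
zero. The natural (Hessenberg) sum of ordinals is denoted by $\oplus$. It is
strictly increasing in each variable, and the ordinals below $\omega^\xi$ are
closed under it. Let $\ell=\ell(\xi)$. Since $\zeta+\theta<\xi$ whenever
$\zeta<\xi$ and $\theta<\ell$, a comparison of leading exponents gives
\begin{equation}\label{arith}
\rho<\omega^\xi\ \text{ and }\ \sigma<\omega^{\ell}
\quad\Longrightarrow\quad\rho\cdot\sigma<\omega^\xi .
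\end{equation}
Every ordinal $\tau\ge\xi$ has a unique expression
\begin{equation}\label{division}
\tau=\xi+\ell\cdot\delta+\theta\ \text{ with }\theta<\ell,
\quad\text{and then}\quad\tau+\ell=\xi+\ell\cdot(\delta+1).
\end{equation}
Finally, we use three standard facts about rank. A continuous map does not raise
the rank of a compact metric space. The rank of a finite union of compact sets is
the largest of their ranks. If $\alpha<\omega_1$ and $A^{(\alpha)}\ne\emptyset$,
then $A$ contains a compact set of rank $\alpha+1$.

\section{Stratifications and small sets}

This section collects the elementary properties of the index. Let $W$ be a
separable metrizable space. As in \cite[\S2]{L-T}, induction shows that
$V^\alpha(f,\e)\subseteq V\cap W^\alpha(f,\e)$ for $V\subseteq W$, with equality
if $V$ is open. For $E\subseteq W$ put $\beta_W(E)=\beta_W(\chi_E,1)$, and let
\[
\A^\xi(W)=\{E\subseteq W:\beta_W(E)<\omega^\xi\}.
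\]
A \emph{stratification of length $\sigma<\omega_1$} is a function
$s:W\to[0,\sigma)$ such that every $x$ has a neighborhood on which $s\le s(x)$.
Its level sets, which may be empty, are the \emph{strata}.

\begin{lemma}\label{strat}
(a) Suppose that $W$ has a stratification of length $\sigma$ such that every
point has a neighborhood $U$ in its stratum with $\beta_U(f,\e)\le\rho$. Then
$\beta_W(f,\e)\le\rho\cdot\sigma$.

(b) If $\beta_W(f,\e)\le\sigma<\omega_1$, there is such a stratification with
$\rho=1$.

(c) Every Boolean combination of two sets $E,F$ has index at most
$\beta_W(E)\oplus\beta_W(F)$. The family $\A^\xi(W)$ is an algebra of sets
containing the closed sets, and $\B^\xi(W)$ is a closed subalgebra of
$\ell_\infty(W)$.
\end{lemma}

\begin{proof}
Since $\{s=\alpha\}$ is open in $\{s\ge\alpha\}$, induction gives
$W^{\rho\cdot\alpha}(f,\e)\subseteq\{s\ge\alpha\}$. This proves (a). For (b), let
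$s=\alpha$ on $W^\alpha(f,\e)\setminus W^{\alpha+1}(f,\e)$. If $s$ and $t$ are
stratifications, so is $s\oplus t$, and both $s$ and $t$ are locally constant on
each of its strata. Part (c) follows from this, (a) and (b).
\end{proof}

If $Q\subseteq K$ is closed, part (a) with $s=\chi_Q$ shows that $\B^\xi(Q)$ is a
subspace of $\B^\xi(K)$. It is the range of the projection $f\mapsto\chi_Qf$.

\begin{lemma}\label{ext}
Let $E\subseteq V\subseteq W$.

(a) $E\in\A^\xi(V)$ if and only if $E=G\cap V$ for some $G\in\A^\xi(W)$.

(b) If $f\in\B^\xi(W)$ and $|f(y)-f(y')|\ge c>0$ for all $y\in E$ and
$y'\in V\setminus E$, then $E\in\A^\xi(V)$.

(c) The indicator functions of the sets in $\A^\xi(W)$ span a dense subspace of
$\B^\xi(W)$.
\end{lemma}

\begin{proof}
Suppose that $\rho<\omega^\xi$ and that $(F_j)_{j\le2\rho}$ are decreasing closed
subsets of $W$ with $F_{2\rho}=\emptyset$. Then $y\mapsto\min\{j:y\notin F_j\}$
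is a stratification, so
\begin{equation}\label{odd}
\bigcup_{\alpha<\rho}(F_{2\alpha}\setminus F_{2\alpha+1})\in\A^\xi(W).
\end{equation}
If $E\in\A^\xi(V)$, take a stratification $s$ of $V$ of length $\rho<\omega^\xi$
on whose strata $\chi_E$ is locally constant. The sets $\{s\ge\alpha\}$ and
$\{s>\alpha\}\cup(\{s=\alpha\}\setminus E)$ are closed in $V$. Let $F_{2\alpha}$
and $F_{2\alpha+1}$ be their closures in $W$. The set in \eqref{odd} then meets
$V$ in $E$. The other half of (a) is clear, and (b) holds because
$\beta_V(E)\le\beta_W(f,c)$. If $f\in\B^\xi(W)$ and $a<b$, parts (a) and (b) give
$G\in\A^\xi(W)$ with $\{f\ge b\}\subseteq G\subseteq\{f>a\}$. Summing over a fine
partition of the range of $f$ yields (c).
\end{proof}

Call a set $A$ \emph{$\xi$-small} if $r(A)<\omega^\xi$, and \emph{$\xi$-large}
otherwise. An infinite compact space $K$ is $\xi$-large exactly when
$\xi\le\tau(K)$. Every $\xi$-large set contains a countable one, since it is
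either countable or contains a countable set without isolated points.

\begin{lemma}\label{small}
For $A\subseteq K$ and $1\le\xi\le\omega_1$ the following are equivalent:
(i) $A$ is $\xi$-small; (ii) all subsets of $A$ belong to $\A^\xi(K)$; (iii) all
subsets of $A$ belong to $\A^\xi(A)$. Consequently, a finite union of $\xi$-small
sets is $\xi$-small, and $\ell_\infty(A)\subseteq\B^\xi(K)$ if $A$ is $\xi$-small.
\end{lemma}

\begin{proof}
Assume (i). Let $F_{2\alpha}$ be the closure of $A^{(\alpha)}$ in $K$, and obtain
$F_{2\alpha+1}$ from it by deleting the isolated points of $A^{(\alpha)}$. By
\eqref{odd}, $A\in\A^\xi(K)$. Subsets of $A$ are $\xi$-small too, so (ii) holds.
Clearly (ii) implies (iii). Assume (iii). Then $A$ is scattered, since otherwise
it contains two disjoint nonempty sets that are dense in their union, and these
have index $\omega_1$. If $F$ is the union of the sets
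$A^{(2\alpha)}\setminus A^{(2\alpha+1)}$, then
$A^\alpha(\chi_F,1)=A^{(\alpha)}$ for all $\alpha$. Hence
$r(A)=\beta_A(F)<\omega^\xi$.
\end{proof}

\section{Construction of isomorphisms}

Here we prove that the conditions in Theorem \ref{main} are sufficient. For
uncountable spaces we transfer Milutin's theorem, using the convergence index.
For a sequence $(f_n)$ of functions on $K$, the sets $K^\alpha((f_n),\e)$ are
defined like $K^\alpha(f,\e)$, except that a point survives a step if, for every
$m$, each of its neighborhoods contains a point $x$ of the current set with
$|f_n(x)-f_{n'}(x)|\ge\e$ for some $n,n'>m$. One writes $\gamma((f_n))\le\omega$
if for each $\e>0$ the set $K^m((f_n),\e)$ is empty for some finite $m$.

Put $\B^0(K)=C(K)$. By \cite[Theorem 4.2]{K-L} (see also \cite[\S4]{L-T}),
$\B^{\xi+1}(K)$ consists of the pointwise limits of the bounded sequences in
$\B^\xi(K)$ with $\gamma\le\omega$. For a countable limit ordinal $\xi$,
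$\B^\xi(K)$ is the uniform closure of the union of the preceding classes.

\begin{proposition}\label{adjoint}
Let $U:C(K)\to C(L)$ be an operator, and put $\hat Uf(y)=\int f\,d(U^*\delta_y)$
for $f\in\B(K)$. Then $\hat U$ maps $\B^\xi(K)$ into $\B^\xi(L)$ for every
$\xi\le\omega_1$.
\end{proposition}

\begin{proof}
Assume that $\|U\|\le1$. The map $\hat U$ preserves uniform limits and bounded
pointwise limits. By induction on $\xi$, it is enough to show that
$\gamma((\hat Uf_n))\le\omega$ whenever $f_n\in\B(K)$, $\|f_n\|\le1$ and
$\gamma((f_n))\le\omega$. Fix $\e>0$, let $K_j=K^j((f_n),\e)$, and choose $m$
with $K_m=\emptyset$.

Let $H$ be the set of pairs $(y,\lambda)$, where $y\in L$ and $\lambda$ is a
measure on $K$ with $\|\lambda\|\le1$ and $\lambda\ge\pm U^*\delta_y$. With the
weak* topology on measures, $H$ is compact and metrizable, and it projects onto
$L$. Put $g_n(y,\lambda)=\hat Uf_n(y)$, $H_i=H^i((g_n),4\e)$ and
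$h(\lambda)=\sum_{j=1}^m\lambda(K_j)$. We claim that $h(\lambda)\ge i\e$ on $H_i$.

Assume this for some $i$, and let $(y,\lambda)\in H_i$ satisfy
$h(\lambda)<(i+1)\e$. Choose open sets $V_j\supseteq K_j$ with
$\sum_{j=1}^m\lambda(\overline{V_j})<(i+1)\e$. The same inequality holds for all
positive $\lambda'$ near $\lambda$. Hence the set
$N=\bigcup_{j=1}^m(V_j\setminus K_j)$ satisfies $\lambda'(N)<\e$ for all
$(y',\lambda')\in H_i$ near $(y,\lambda)$. Now $K\setminus N$ is covered by the
compact sets $K_j\setminus V_{j+1}$, $0\le j<m$, and $|f_n-f_{n'}|<\e$ on each of
them once $n,n'$ are large. For such $n,n'$ we get $|g_n-g_{n'}|\le3\e$ on a
fixed neighborhood of $(y,\lambda)$ in $H_i$. So $(y,\lambda)\notin H_{i+1}$, and
the claim follows.

As $h\le m$, the set $H_i$ is empty when $i\e>m$. By compactness and induction,
$L^i((\hat Uf_n),4\e)$ is contained in the projection of $H_i$, so it is empty as
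well.
\end{proof}

If $U$ is invertible, then $\widehat{U^{-1}}$ is the inverse of $\hat U$, by
dominated convergence. Milutin's theorem thus gives the following.

\begin{corollary}\label{milutin}
If $K$ and $L$ are uncountable, then $\B^\xi(K)$ and $\B^\xi(L)$ are isomorphic.
\end{corollary}

Countable spaces are treated by cutting them into pieces of smaller rank.

\begin{lemma}\label{cut}
Let $1\le\zeta,\ell<\omega_1$ and $r(L)<\omega^{\zeta+\ell}$. There are a
stratification of $L$ of length $\sigma<\omega^\ell$ and a partition of $L$ into
compact, possibly empty, sets $P_1,P_2,\dots$ such that each $P_m$ is a relatively
open subset of a stratum and $r(P_m)<\omega^\zeta$. If $r(L)>\omega^\zeta$, then
$\sup_mr(P_m)=\omega^\zeta$.
\end{lemma}

\begin{proof}
Choose $\sigma<\omega^\ell$ with $r(L)\le\omega^\zeta\cdot\sigma$, and take as
strata the sets
$L^{(\omega^\zeta\cdot\alpha)}\setminus L^{(\omega^\zeta\cdot(\alpha+1))}$,
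$\alpha<\sigma$. Each is countable, locally compact and of rank at most
$\omega^\zeta$. It can therefore be partitioned into compact relatively open
sets, and these cannot have the limit rank $\omega^\zeta$. If $r(L)>\omega^\zeta$,
the lowest stratum has rank exactly $\omega^\zeta$.
\end{proof}

\begin{proposition}\label{bijection}
Suppose that $1\le\xi\le\tau(K),\tau(L)<\omega_1$ and
$\tau(K)+\ell(\xi)=\tau(L)+\ell(\xi)$. Then some bijection of $K$ onto $L$ carries
$\B^\xi(K)$ onto $\B^\xi(L)$.
\end{proposition}

\begin{proof}
Let $\ell=\ell(\xi)$. By \eqref{division}, there is $\zeta\ge\xi$ such that
$\tau(K)$ and $\tau(L)$ both lie in $[\zeta,\zeta+\ell)$. Apply Lemma \ref{cut} to
$K$, and let $N$ be the set $K$ with the topology of the disjoint sum of the
$P_m$. By Lemma \ref{strat}(a),
\[
\beta_N(f,\e)=\sup_m\beta_{P_m}(f,\e)\le\beta_K(f,\e)\le\beta_N(f,\e)\cdot\sigma .
\]
So \eqref{arith} gives $\B^\xi(K)=\B^\xi(N)$. The $\omega^\zeta$-th derivative of
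the one-point compactification of $N$ consists of the point at infinity alone. By
the Mazurkiewicz--Sierpi\'nski classification of countable compact spaces
\cite{M-S}, $N$ is homeomorphic to $[0,\omega^{\omega^\zeta})$. The same applies
to $L$.
\end{proof}

This proves sufficiency in Theorem \ref{main}(2). For part (1), suppose that
$\tau(K)<\tau(L)+\ell(\xi)$. If $\tau(K)\ge\tau(L)$, the condition in (2) holds.
If $\tau(K)<\tau(L)$, take a compact set $Q\subseteq L$ with $\tau(Q)=\tau(K)$.
Then $\B^\xi(K)$ is isomorphic to the complemented subspace $\B^\xi(Q)$ of
$\B^\xi(L)$.

\section{Diagonals of operators}

All our negative results depend on a version of Rosenthal's disjointness lemma
\cite{R} in which the selected set has large rank. The proof combines the almost
disjoint family argument familiar from \cite{W} with the following partition
theorem \cite[Lemma 3]{G-K-P}. If a finite nonnegative square matrix $(a_{xz})$
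has zero diagonal and row sums at most $1$, then for every $k$ its index set can
be split into $k$ classes such that $\sum_{z\in C}a_{xz}\le2/k$ for each class $C$
and each $x\in C$. By compactness of the space of $k$-colorings, the same holds
for countable matrices.

\begin{lemma}\label{rosenthal}
Let $A\subseteq K$ be countable and $\xi$-large, where $1\le\xi\le\omega_1$. Let
$(m_x)_{x\in A}$ be a bounded family of positive finitely additive measures
defined on all subsets of $A$. For every $\e>0$ there is a $\xi$-large set
$E\subseteq A$ such that $m_x(E\setminus\{x\})<\e$ for all $x\in E$.
\end{lemma}

\begin{proof}
Fix a countable base of $A$ that contains $A$. There are only countably many sets
$U\cap A^{(\alpha)}$ with $U$ in the base. List the infinite ones as
$G_1,G_2,\dots$, and choose disjoint finite sets $I_n\subseteq A$ such that $I_n$
meets each of $G_1,\dots,G_n$. For an infinite $M\subseteq\mathbb N$, the set
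$A_M=\bigcup_{n\in M}I_n$ has infinite intersection with every $G_i$. Induction
on $\alpha$ now gives $A_M^{(\alpha)}=A_M\cap A^{(\alpha)}$. Since $A^{(\alpha)}$
is infinite for $\alpha<\omega^\xi$, the set $A_M$ is $\xi$-large.

The positive measure $m_x'(F)=m_x(F)-\sum_{z\in F}m_x(\{z\})$ vanishes on finite
sets. Let $M$ run through an uncountable almost disjoint family. For each $x$, we
have $m'_x(A_M)>0$ for only countably many $M$. So there is an $M$ with
$m'_x(A_M)=0$ for all $x\in A$. By the partition theorem, $A_M$ is a finite union
of sets $E$ such that $m_x(E\setminus\{x\})<\e$ for $x\in E$. One of them is
$\xi$-large, by Lemma \ref{small}.
\end{proof}

\begin{proposition}\label{diag}
If $A\subseteq K$ is countable and $\xi$-large, then every operator
$R:\ell_\infty(A)\to\B^\xi(K)$ satisfies $\inf_{x\in A}|Re_x(x)|=0$.
\end{proposition}

\begin{proof}
Suppose that $|Re_x(x)|\ge3c>0$ on $A$. Let $m_x$ be the variation of the measure
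$F\mapsto R\chi_F(x)$, and take $E$ from Lemma \ref{rosenthal} with $\e=c$. For
each $F\subseteq E$, we have $|R\chi_F|\ge2c$ on $F$ and $|R\chi_F|\le c$ on
$E\setminus F$. Thus $F\in\A^\xi(E)$ by Lemma \ref{ext}(b). This contradicts Lemma
\ref{small}.
\end{proof}

\begin{corollary}\label{notinj}
If $1\le\xi\le\tau(K)$, then $\B^\xi(K)$ is not an injective Banach space. In
particular, it is not isomorphic to $\ell_\infty$.
\end{corollary}

\begin{proof}
If $A\subseteq K$ is countable and $\xi$-large, the inclusion of $c_0(A)$ into
$\B^\xi(K)$ does not extend to $\ell_\infty(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $T:\B^\xi(K)\to\B^\eta(L)$ be injective. There are $c>0$, an uncountable set
$X\subseteq K$ and a map $p:X\to L$ with $|Te_x(p(x))|\ge c$ for $x\in X$. As
$\sum_x|Te_x(y)|\le\|T\|$ for each $y$, the map $p$ is finite-to-one. So $L$ is
uncountable, and we may assume that $p$ is one-to-one.

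Suppose that $\eta<\xi$. The graph of $p$ is an uncountable subset of
$K\times L$, so it contains a compact set of rank $\omega^\eta+1$. This set is
homeomorphic to its projections $A\subseteq K$ and $A'\subseteq L$. Hence $A$ is
$\xi$-small and $A'$ is $\eta$-large. The operator $a\mapsto T(a\circ p|_A)$ from
$\ell_\infty(A')$ into $\B^\eta(L)$ contradicts Proposition \ref{diag}. The
converse follows from Corollary \ref{milutin}.
\end{proof}

\section{From operators to families of sets}

We now convert a factorization through $\B^\eta(L)$ into a statement about
subsets of $L$. The sets $V_x$ below will be chosen differently in each of the
applications.

\begin{proposition}\label{reduce}
Let $T:\B^\xi(K)\to\B^\eta(L)$ and $S:\B^\eta(L)\to\B^\xi(K)$ be operators. Let
$A\subseteq K$ be countable and $\xi$-large, and let $V_x\in\A^\eta(L)$ satisfy
\[
\inf_{x\in A}|S(\chi_{V_x}Te_x)(x)|>0 .
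\]
Then there are a set $W\subseteq L$ and disjoint, possibly empty, subsets $W_x$
of $W$ $(x\in A)$ with the following properties, where
$W_F=\bigcup_{x\in F\cap A}W_x$.

(a) $W_F\in\A^\eta(W)$ for every $\xi$-small set $F\subseteq K$.

(b) $\bigcup_{x\in A}(W_x\cap V_x)\notin\A^\eta(W)$.

(c) There is $d>0$ such that $|Te_x(y)-Te_x(y')|\ge d$ whenever $x\in A$,
$y\in W_x$ and $y'\in W\setminus W_x$.
\end{proposition}

\begin{proof}
Assume that $\|S\|,\|T\|\le1$, let $\e$ be the infimum, and put $u_x=Te_x$. By the
Hahn--Banach theorem there are finitely additive measures $\mu_y$ and $\nu_x$ of
norm at most $1$, defined on all subsets of $K$ and $L$ respectively, such that
$Tf(y)=\int f\,d\mu_y$ and $Sg(x)=\int g\,d\nu_x$. Let $t=\e/50$, fix an integer
$N\ge2(1+1/t)/\e$, and put $d=1/(3N)$.

We first select a level at which to cut $u_x$. For $i=\pm1$ and $1\le j\le N$, let
\[
B_x^{ij}=\{iu_x>j/N\},\qquad G_x^{ij}=\{(j-1)/N<iu_x\le j/N\}.
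\]
The function $N^{-1}\sum_{i,j}i\chi_{B_x^{ij}}$ is within $1/N$ of $u_x$, and the
$2N$ sets $G_x^{ij}$ are disjoint. Therefore
\[
\sum_{i,j}\Bigl(|\nu_x(V_x\cap B_x^{ij})|-t^{-1}|\nu_x|(G_x^{ij})\Bigr)
\ge N\e-1-t^{-1}\ge N\e/2 .
\]
Some term is thus at least $\e/4$. By Lemma \ref{small}, the same pair $(i,j)$
works for all $x$ in a $\xi$-large set $A_1\subseteq A$. Replacing $T$ by $-T$ if
necessary, we take $i=1$. Dropping the superscripts, we have
\begin{equation}\label{level}
|\nu_x(V_x\cap B_x)|\ge\e/4,\qquad|\nu_x|(G_x)\le t\qquad(x\in A_1).
\end{equation}

Apply Lemma \ref{rosenthal} to the measures
$m_x(F)=\int|\mu_y|(F)\,d|\nu_x|(y)$. We obtain a $\xi$-large set
$A_2\subseteq A_1$ with $m_x(A_2\setminus\{x\})<td$ for $x\in A_2$. For such $x$,
define
\[
Y_x=\{y\in L\setminus G_x:|\mu_y|(A_2\setminus\{x\})\le d\},\qquad
W_x=Y_x\cap B_x,
\]
and let $W=\bigcup_{x\in A_2}Y_x$. Markov's inequality and \eqref{level} give
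\begin{equation}\label{mass}
|\nu_x|(L\setminus Y_x)\le2t .
\end{equation}
If $x'\in A_2\setminus\{x\}$, then $|u_{x'}|\le d$ on $Y_x$, so
$Y_x\cap W_{x'}=\emptyset$. In particular the sets $W_x$ are disjoint.

Let $F\subseteq A_2$. For $y\in Y_x$ we have $|\mu_y(F)-\chi_F(x)u_x(y)|\le d$.
Since $Y_x$ misses $G_x$, it follows that
\[
\mu_y(F)>\frac jN-d\ \text{ on }W_F,\qquad
\mu_y(F)\le\frac{j-1}N+d\ \text{ on }W\setminus W_F .
\]
These bounds differ by $d$. Taking $F=\{x\}$ gives (c). If $F$ is $\xi$-small,
then $y\mapsto\mu_y(F)$ is the function $T\chi_F\in\B^\eta(L)$, and Lemma
\ref{ext}(b) gives (a).

Finally, choose $E\subseteq A_2$ with $E\notin\A^\xi(A_2)$, and put
$W_x=\emptyset$ for all $x\in A\setminus E$, leaving $W$ unchanged. Properties (a)
and (c) persist. If (b) fails, Lemma \ref{ext}(a) gives $H\in\A^\eta(L)$ with
$H\cap W=\bigcup_{x\in E}(W_x\cap V_x)$. On $Y_x$, the set $H$ agrees with
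$V_x\cap B_x$ if $x\in E$, and is empty if $x\in A_2\setminus E$. By
\eqref{level} and \eqref{mass}, $|S\chi_H|\ge\e/4-2t$ on $E$ and
$|S\chi_H|\le2t$ on $A_2\setminus E$. As $4t<\e/4$, Lemma \ref{ext}(b) yields
$E\in\A^\xi(A_2)$, a contradiction.
\end{proof}

The bounds implicit in (a) are uniform in the following sense. The first half of
the proof is a boundedness argument of the kind used for Borel classes in
\cite{F-H-J}.

\begin{lemma}\label{uniform}
Suppose that disjoint sets $W_x\subseteq W$ satisfy Proposition \ref{reduce}(a).
If $E_1,E_2,\dots$ are disjoint compact subsets of $K$ with
$\sup_mr(E_m)<\omega^\xi$, then
\[
\sup_k\beta_W(W_{E_1\cup\dots\cup E_k})<\omega^\eta .
\]
\end{lemma}

\begin{proof}
This is trivial if $\eta=\omega_1$. Otherwise fix positive ordinals
$\rho_n<\omega^\eta$ increasing to $\omega^\eta$. Put $b(F)=\beta_W(W_F)$ and
$c(F)=\sup\{b(G):G\subseteq F\}$. By Lemma \ref{strat}(c),
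$c(F\cup F')\le c(F)\oplus c(F')$.

\smallskip\noindent\textbf{Claim.} $c(D)<\omega^\eta$ for every $\xi$-small set
$D$.

Let $J$ be the ideal of all $F\subseteq D$ with $c(F)<\omega^\eta$. There is no
disjoint sequence $(F_n)$ of subsets of $D$ outside $J$. For otherwise we could
choose $G_n\subseteq F_n$ with $b(G_n)>\rho_n\oplus b(F_n)$. With
$G=\bigcup G_n$ we have $G_n=G\cap F_n$, so $b(G)>\rho_n$ for all $n$, contrary
to hypothesis.

Next, $c$ is bounded below $\omega^\eta$ on $J$. If not, the subadditivity of $c$
allows us to choose disjoint sets $F_n\in J$ with $c(F_n)>\rho_n$. Splitting
$\mathbb N$ into infinitely many infinite sets and taking the corresponding
unions, we get a disjoint sequence outside $J$.

The Boolean algebra $\mathcal P(D)/J$ has no infinite disjoint family, so it is
finite. Every subset of $D$ therefore differs from one of finitely many fixed
subsets by a member of $J$. Lemma \ref{strat}(c) now proves the claim.

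\smallskip
For $U\subseteq K$, let $c^*(U)=\sup_kc(U\cap(E_1\cup\dots\cup E_k))$. If the
lemma fails, then $c^*(K)=\omega^\eta$. By subadditivity and compactness, there
is $z\in K$ such that $c^*(U)=\omega^\eta$ for every neighborhood $U$ of $z$. By
the claim, this remains true after we discard the set $E_m$ containing $z$, if
there is one. Choose successively compact sets $H_n$ with $c(H_n)>\rho_n$, where
$H_n$ is the intersection of a finite union of the $E_m$ with a closed ball about
$z$ that misses $H_1,\dots,H_{n-1}$. Each $H_n$ is open in $H=\bigcup H_n$, so
$r(H)\le\sup_mr(E_m)$. Thus $H$ is $\xi$-small and $c(H)=\omega^\eta$,
contradicting the claim.
\end{proof}

\section{Invariance of the oscillation index}

The aim of this section is to show that a complemented embedding forces
$\xi=\eta$. Both inequalities use a partition property of the index. No
regularity is assumed of the map $\varphi$ below.

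\begin{proposition}\label{ramsey}
Let $X$ be separable and metrizable, $1\le\zeta<\omega_1$, and let $B\subseteq X$
with $B\notin\A^\zeta(X)$. For every map $\varphi$ from $X$ into a compact metric
space $Z$, there is a compact set $F\subseteq Z$ such that
\[
r(F)\le\omega^\zeta+1\quad\text{and}\quad
B\cap\varphi^{-1}(F)\notin\A^\zeta(\varphi^{-1}(F)).
\]
\end{proposition}

\begin{proof}
For $Y\subseteq X$, write $Y^\alpha=Y^\alpha(\chi_B,1)$. If $Y$ contains dense
subsets of $X^\alpha\cap B$ and $X^\alpha\setminus B$ for every
$\alpha<\omega^\zeta$, then $Y^\alpha=Y\cap X^\alpha$ for these $\alpha$. So we
need only consider countable spaces $X$. For $N\in\mathbb N$, let
$\mathrm P(\alpha,N,\rho)$ be the following statement.
\begin{quote}
For every countable $X$, all $B$, $Z$, $\varphi$, and every $y\in X^\alpha$, there
are points $z_1,\dots,z_N\in Z$ such that each open set containing them contains
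a compact set $F$ with $r(F)\le\rho$ and $y\in(\varphi^{-1}(F))^\alpha$.
\end{quote}

\emph{Step 1: $\mathrm P(1,2,2)$ holds.} Choose $y_k\to y$ with
$\chi_B(y_k)\ne\chi_B(y)$ such that $\varphi(y_k)$ converges to a point $z$. Use
the points $\varphi(y),z$, and let $F$ consist of them and a tail of
$(\varphi(y_k))$.

\emph{Step 2: $\mathrm P(\alpha,N,\rho)$ and $\mathrm P(\alpha',N',\rho')$ imply
$\mathrm P(\alpha+\alpha',NN',\rho+\rho')$.} For $w\in X^\alpha$, let
$\psi(w)\in Z^N$ be the tuple given by the first statement. Let
$y\in X^{\alpha+\alpha'}=(X^\alpha)^{\alpha'}$. The second statement, applied to
$\psi:X^\alpha\to Z^N$ and $y$, gives $N'$ tuples. We use their $NN'$
coordinates. If an open set $V$ contains these, there is a compact set
$F'\subseteq V^N$ with $r(F')\le\rho'$ and $y\in(\psi^{-1}(F'))^{\alpha'}$. The
union $F_0\subseteq V$ of the coordinate projections of $F'$ has rank at most
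$\rho'$.

List $\psi^{-1}(F')$ as $w_1,w_2,\dots$. The coordinates of $\psi(w_i)$ lie in
$F_0$. Hence there is a compact set $F_i\subseteq V$, within distance $1/i$ of
$F_0$, with $r(F_i)\le\rho$ and $w_i\in(\varphi^{-1}(F_i))^\alpha$. The set
$F=\bigcup_{i\ge0}F_i$ is compact and $F^{(\rho)}\subseteq F_0$, so
$r(F)\le\rho+\rho'$. Also $\psi^{-1}(F')\subseteq(\varphi^{-1}(F))^\alpha$, whence
$y\in(\varphi^{-1}(F))^{\alpha+\alpha'}$.

\emph{Step 3.} We prove the proposition together with
$\mathrm P(\omega^\zeta,3,\omega^\zeta+1)$, by induction on $\zeta\ge1$. By Steps
1 and 2 and the inductive hypothesis, there are ordinals $\alpha_k<\omega^\zeta$
increasing to $\omega^\zeta$ such that $\mathrm P(\alpha_k,N_k,\rho_k)$ holds for
some $N_k$ and some $\rho_k<\omega^\zeta$.

Let $X_1\supseteq X_2\supseteq\cdots$ be subsets of $X$ with
$B\cap X_k\notin\A^\zeta(X_k)$. Call a pair $(C,C')$ of closed subsets of $Z$
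\emph{heavy} if there is no $k$ for which a member of $\A^\zeta(X)$ contains
$X_k\cap B\cap\varphi^{-1}(C)$ and misses $(X_k\setminus B)\cap\varphi^{-1}(C')$.
The pair $(Z,Z)$ is heavy. If the two sets of a heavy pair are written as finite
unions of closed sets, some pair of pieces is heavy, because $\A^\zeta(X)$ is an
algebra. Hence there are heavy pairs $(C_k,C_k')$ such that $C_k$ decreases to a
point $z$ and $C'_k$ decreases to a point $z'$.

Let $Y_k=X_k\cap\varphi^{-1}(C_k\cup C_k')$. By Lemma \ref{ext}(a),
$B\cap Y_k\notin\A^\zeta(Y_k)$, so $Y_k^{\alpha_k}\neq\emptyset$. Apply
$\mathrm P(\alpha_k,N_k,\rho_k)$ to $\varphi:Y_k\to C_k\cup C_k'$. It gives a
compact set $F_k\subseteq C_k\cup C_k'$ with $r(F_k)<\omega^\zeta$ and
$(Y_k\cap\varphi^{-1}(F_k))^{\alpha_k}\ne\emptyset$. For any $k_0$, the set
\[
F=\{z,z'\}\cup\bigcup_{k\ge k_0}F_k
\]
is compact, and $F^{(\omega^\zeta)}\subseteq\{z,z'\}$. Moreover
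$(\varphi^{-1}(F))^\alpha$ meets $X_k$ for all $k$ and all $\alpha<\omega^\zeta$.

Taking $X_k=X$ proves the proposition. If $y\in X^{\omega^\zeta}$, let the $X_k$
form a base of open neighborhoods of $y$. After $\varphi(y)$ is added to $F$, we
have $y\in(\varphi^{-1}(F))^{\omega^\zeta}$. As $k_0$ is arbitrary, the points
$z,z',\varphi(y)$ witness $\mathrm P(\omega^\zeta,3,\omega^\zeta+1)$.
\end{proof}

We also need a form of Lusin's theorem for a compact set of measures.

\begin{lemma}\label{lusin}
Let $\Lambda$ be a countable weak* compact set of positive Radon measures on $L$,
and let $u$ be a Borel map from $L$ into a separable metric space. Suppose that
$O\subseteq L$ is open and $\lambda(L\setminus O)<\e$ for all $\lambda\in\Lambda$.
Then there is a compact set $Q\subseteq O$ with $\lambda(L\setminus Q)<\e$ for all
$\lambda\in\Lambda$, and a stratification of $Q$ of length $r(\Lambda)$ such that
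the restriction of $u$ to each stratum is continuous.
\end{lemma}

\begin{proof}
We use induction on $r(\Lambda)$, taking $Q=\emptyset$ if $\Lambda=\emptyset$. Let
$r(\Lambda)=\alpha+1$, so that $\Lambda^{(\alpha)}$ is finite. Lusin's theorem
gives a compact set $C\subseteq O$ such that $u|_C$ is continuous and
$\lambda(L\setminus C)<\e$ for $\lambda\in\Lambda^{(\alpha)}$. Put $O_0=O$ and
$O_n=\{y\in O:\operatorname{dist}(y,C)<1/n\}$. The condition
$\lambda(L\setminus O_n)<\e$ defines an open subset of $\Lambda$. So there are
clopen sets $\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ with intersection
$\Lambda^{(\alpha)}$ such that this condition holds on $\Lambda_n$.

The inductive hypothesis, applied to $\Lambda_n\setminus\Lambda_{n+1}$ and $O_n$,
gives compact sets $Q_n\subseteq O_n$ with stratifications $s_n<\alpha$. The set
$Q=C\cup\bigcup_nQ_n$ is compact and satisfies the measure estimate. Put
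$s=\alpha$ on $C$, and $s(y)=\max\{s_n(y):y\in Q_n\}$ on $Q\setminus C$. The closed
sets $Q_n$ are locally finite off $C$, so $s$ is a stratification. Near a point
$y\notin C$, the stratum of $y$ is covered by the finitely many sets
$\{s_n=s(y)\}$ that contain $y$. The map $u$ is continuous on each of these, so
its restriction to the stratum is continuous at $y$.
\end{proof}

\begin{theorem}\label{index}
Let $1\le\xi\le\tau(K)$ and $1\le\eta\le\omega_1$. If $\B^\xi(K)$ is isomorphic to
a complemented subspace of $\B^\eta(L)$, then $\xi=\eta$.
\end{theorem}

\begin{proof}
Take operators $T:\B^\xi(K)\to\B^\eta(L)$ and $S:\B^\eta(L)\to\B^\xi(K)$ of norm at
most $1$ with $ST=cI$, where $c>0$.

Suppose first that $\eta<\xi$. Apply Proposition \ref{reduce} to a countable
$\xi$-large set $A\subseteq K$, with $V_x=L$. Then $W_A\notin\A^\eta(W)$. Define
$\varphi:W\to K$ to be $x$ on $W_x$, and arbitrarily on $W\setminus W_A$.
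Proposition \ref{ramsey} gives $F\subseteq K$ with $r(F)\le\omega^\eta+1$ such
that $W_A\cap Y\notin\A^\eta(Y)$, where $Y=\varphi^{-1}(F)$. But $W_A\cap Y=W_F$
and $F$ is $\xi$-small. This contradicts Proposition \ref{reduce}(a).

Now suppose that $\xi<\eta$. Represent $g\mapsto Sg(x)$ by a finitely additive
measure $\nu_x$ of norm at most $1$ on all subsets of $L$. Let $\lambda_x$ be the
Radon measure defined by $h\mapsto\int h\,d|\nu_x|$, $h\in C(L)$. Then
$|\nu_x|(C)\le\lambda_x(C)$ for closed sets $C$. Apply Proposition \ref{ramsey} to
a subset of $K$ outside $\A^\xi(K)$ and to the map $x\mapsto\lambda_x$, with values
in the positive part of the unit ball of $C(L)^*$. In view of Lemma \ref{small},
we obtain a weak* compact set $\Lambda$ with $r(\Lambda)\le\omega^\xi+1$ and a
$\xi$-large set $A=\{x_1,x_2,\dots\}$ such that $\lambda_x\in\Lambda$ for $x\in A$.

The formula $u(y)=(Te_x(y))_{x\in A}$ defines a Borel map from $L$ into $c_0(A)$.
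Take $Q$ from Lemma \ref{lusin}, with $O=L$ and $\e=c/2$, and let
\[
V_{x_n}=\{y\in L:\operatorname{dist}(y,Q)<1/n\}.
\]
For $x\in A$ we have $|\nu_x|(L\setminus V_x)<c/2$, so
$|S(\chi_{V_x}Te_x)(x)|\ge c/2$. Let $W$ and $W_x$ be given by Proposition
\ref{reduce}, and put $G=\bigcup_{x\in A}(W_x\cap V_x)$. We estimate the index of
$G$ on $W\cap Q$ and on $W\setminus Q$.

On $W\cap Q$, the set $G$ agrees with $W_A$. By Proposition \ref{reduce}(c) and the
continuity of $u$ on the strata of $Q$, the function $\chi_{W_A}$ is locally
constant on the trace of each stratum on $W$. Hence
$\beta_{W\cap Q}(G\cap Q)\le\omega^\xi+1<\omega^\eta$.

Divide $W\setminus Q$ into two strata, the upper one consisting of the points
whose distance to $Q$ has the form $1/n$. Every point has a neighborhood in its
stratum on which $G$ agrees with $W_{\{x_1,\dots,x_k\}}$ for some $k\ge0$. By Lemma
\ref{uniform}, the indices of these sets are bounded by some $\rho<\omega^\eta$.
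So $\beta_{W\setminus Q}(G\setminus Q)\le\rho\cdot2<\omega^\eta$.

Lemma \ref{strat}(a) now gives $G\in\A^\eta(W)$, contrary to Proposition
\ref{reduce}(b).
\end{proof}

\section{Dependence on the compact space}

It remains to show that Proposition \ref{bijection} accounts for all the
isomorphisms in the countable case. For the sake of the induction, we treat
arbitrary factorizations in place of projections.

\begin{proposition}\label{height}
Let $K$ be countable, $1\le\xi<\omega_1$ and $\ell=\ell(\xi)$. Let
$\zeta=\xi+\ell\cdot\delta$ with $\delta<\omega_1$, and suppose that
$r(L)<\omega^\zeta$. For all operators $T:\B^\xi(K)\to\B^\xi(L)$ and
$S:\B^\xi(L)\to\B^\xi(K)$ and every $\e>0$, the set
\[
A=\{x\in K:|STe_x(x)|\ge\e\}
\]
is $\zeta$-small.
\end{proposition}

\begin{proof}
We argue by induction on $\delta$. If $\delta=0$, then $\B^\xi(L)=\ell_\infty(L)$.
So $T$ extends to $\ell_\infty(K)$, and Proposition \ref{diag} applies. If $\delta$
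is a limit, the hypothesis on $L$ already holds for a smaller $\delta$.

Assume the result for $\zeta$. Let $r(L)<\omega^{\zeta+\ell}$, and suppose that
$A$ is $(\zeta+\ell)$-large. Take the stratification of length
$\sigma<\omega^\ell$ and the sets $P_m$ from Lemma \ref{cut}, and put
$Q_m=P_1\cup\dots\cup P_m$. Then $r(Q_m)<\omega^\zeta$, and
$f\mapsto S(\chi_{Q_m}Tf)$ factors through $\B^\xi(Q_m)$. By the inductive
hypothesis, the sets
\[
A_m=\{x\in K:|S(\chi_{Q_m}Te_x)(x)|\ge\e/2\}
\]
are $\zeta$-small.

Write $\xi=\xi'+\ell$ and $\kappa=\omega^{\xi'}$, so that
$\kappa+1<\omega^\xi\le\omega^\zeta$. Fix a countable base of $A$ that contains
$A$. Consider the sets $U\cap A^{(\omega^\zeta\cdot\alpha)}$, with $U$ in the base
and $\alpha<\omega^\ell$. List those that are $\zeta$-large as $G_1,G_2,\dots$.
Removing a $\zeta$-small set from $G_m$ leaves a $\zeta$-large set. We can
therefore choose successively disjoint compact sets
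\[
E_m\subseteq G_m\setminus A_m\quad\text{with}\quad r(E_m)=\kappa+1 .
\]

\smallskip\noindent\textbf{Claim.} The set $E=\bigcup_mE_m$ is $\xi$-large.

We show that $E\cap A^{(\omega^\zeta\cdot\alpha)}\subseteq E^{(\kappa\cdot\alpha)}$
for $\alpha<\omega^\ell$. Only the successor step needs an argument. Let
$x\in E\cap A^{(\omega^\zeta\cdot(\alpha+1))}$ and let $U$ be a basic neighborhood
of $x$. The set $U\cap A^{(\omega^\zeta\cdot\alpha)}$ is $\zeta$-large, so it
contains some $E_m$. By the inclusion for $\alpha$, we have
$E_m\subseteq E^{(\kappa\cdot\alpha)}$. Hence
$\emptyset\ne E_m^{(\kappa)}\subseteq U\cap E^{(\kappa\cdot(\alpha+1))}$. As $U$ is
arbitrary, $x\in E^{(\kappa\cdot(\alpha+1))}$. Now each
$A^{(\omega^\zeta\cdot\alpha)}$ with $\alpha<\omega^\ell$ is $\zeta$-large and so
meets $E$. Thus $r(E)\ge\kappa\cdot\omega^\ell=\omega^\xi$, as claimed.

\smallskip
For $x\in E_m$, put $V_x=L\setminus Q_m$. Since $x\in A\setminus A_m$, we have
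$|S(\chi_{V_x}Te_x)(x)|\ge\e/2$. Apply Proposition \ref{reduce} to $E$, and let
$G=\bigcup_{x\in E}(W_x\cap V_x)$. For every $k$,
\[
G\cap P_k=W_{E_1\cup\dots\cup E_{k-1}}\cap P_k .
\]
By Lemma \ref{uniform}, there is $\rho<\omega^\xi$ with
$\beta_{W\cap P_k}(G\cap P_k)\le\rho$ for all $k$. Each $P_k$ is open in its
stratum. So Lemma \ref{strat}(a) and \eqref{arith} give
$\beta_W(G)\le\rho\cdot\sigma<\omega^\xi$, contradicting Proposition
\ref{reduce}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency and the assertion about bijections were proved in \S3. Suppose that
$\B^\xi(K)$ is isomorphic to a complemented subspace of $\B^\eta(L)$. Then
$\xi=\eta$ by Theorem \ref{index}. Let $\zeta=\tau(L)+\ell(\xi)$. If $L$ is
uncountable, then $\tau(K)\le\omega_1<\zeta$. If $L$ is countable, so is $K$, by
Theorem \ref{embed}. By \eqref{division}, Proposition \ref{height} applies to
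$\zeta$, with $ST=I$. It shows that $K$ is $\zeta$-small, that is,
$\tau(K)<\zeta$. This proves (1). The inequality $\tau(K)<\tau(L)+\ell(\xi)$
implies $\tau(K)+\ell(\xi)\le\tau(L)+\ell(\xi)$, so (2) follows by symmetry.
\end{proof}

\section{Primariness of the first Baire class}

On an uncountable space, Proposition \ref{diag} leads to an exact diagonalization
of every operator. Theorem \ref{primary} is a quick consequence.

\begin{theorem}\label{cantor}
Let $K$ be uncountable, $1\le\xi\le\omega_1$, and let $T:\B^\xi(K)\to\B(K)$ be an
operator. There is a Cantor set $P\subseteq K$ such that
\[
Tf(x)=T\chi_P(x)\,f(x)\qquad\text{for all }f\in\B^\xi(P)\text{ and }x\in P .
\]
\end{theorem}

\begin{proof}
Fix a Cantor set $\Delta\subseteq K$. In this proof, the words open, clopen and
nowhere dense refer to $\Delta$. Let $\e>0$. Let $\rho<\omega^\xi$ if $\xi$ is
countable, and $\rho=\omega_1$ otherwise. Call a pair $(V,V')$ of nonempty clopen
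sets \emph{$(\rho,\e)$-quiet} if $|T\chi_G(x)|\le\e$ whenever $x\in V'$ and
$G\subseteq V\setminus\{x\}$ is a nowhere dense set with $\beta_K(G)<\rho$. This
property passes to smaller pairs.

\smallskip\noindent\textbf{Claim.} Let $U,U'$ be nonempty clopen sets. There is a
quiet pair $(V,V')$ with $V\subseteq U$ and $V'\subseteq U'$. There is also a quiet
pair $(V,V)$ with $V\subseteq U$.

If either assertion fails, we shall find a nonempty countable set $D$ without
isolated points, disjoint open sets $O_x$ $(x\in D)$, and sets $G_x\subseteq O_x$
with $\beta_K(G_x)<\rho$ and $|T\chi_{G_x}(x)|>\e$. This is impossible. Indeed,
$\sup_{x\in D}\beta_K(G_x)<\omega^\xi$. Lemma \ref{strat}(a), applied to the three
strata $K\setminus\Delta$, $\bigcup O_x$ and $\Delta\setminus\bigcup O_x$, shows that
$\sum_xa_x\chi_{G_x}\in\B^\xi(K)$ for all $a\in\ell_\infty(D)$. As $D$ is
$\omega_1$-large, the operator $a\mapsto T(\sum_xa_x\chi_{G_x})$ contradicts
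Proposition \ref{diag}.

Suppose that the first assertion fails. Take disjoint nonempty clopen sets
$O_n\subseteq U$ and a base $(U_n')$ of $U'$ consisting of nonempty clopen sets.
No pair inside $(O_n,U_n')$ is quiet. So we can choose distinct points
$x_n\in U_n'$ and corresponding sets $G_n\subseteq O_n$. The points $x_n$ are dense
in $U'$, as required.

Suppose that the second assertion fails. We define clopen sets $V_t$, indexed by
the finite sequences $t$ of natural numbers, starting from $V_\emptyset=U$. Given
$V_t$, let $x_t$ and $G_t$ witness that $(V_t,V_t)$ is not quiet. Since
$\overline{G_t}\cup\{x_t\}$ is nowhere dense, there are disjoint nonempty clopen
sets $V_{tn}\subseteq V_t\setminus(\overline{G_t}\cup\{x_t\})$ that converge to $x_t$
as $n\to\infty$. The sets
\[
O_t=V_t\setminus\Bigl(\{x_t\}\cup\bigcup_nV_{tn}\Bigr)
\]
are open and disjoint, and $G_t\subseteq O_t$. The points $x_t$ are distinct and
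$x_{tn}\to x_t$. This proves the claim.

\smallskip
If $\xi$ is countable, let $\rho_k<\omega^\xi$ increase to $\omega^\xi$. Otherwise
let $\rho_k=\omega_1$. Using the claim finitely many times at each level,
construct a Cantor scheme $(V_s)_{s\in2^{<\omega}}$ of nonempty clopen sets with
diameters tending to $0$ and $V_{s0}\cup V_{s1}\subsetneq V_s$, such that
$(V_s,V_{s'})$ is $(\rho_k,4^{-k})$-quiet for all $s,s'$ of length $k$. The
resulting Cantor set $P$ is nowhere dense.

Let $x\in P$, and let $G\subseteq P\setminus\{x\}$ belong to $\A^\xi(K)$. For large
$k$, we have $\beta_K(G\cap V_s)\le\beta_K(G)\oplus2<\rho_k$ for every $s$. Summing
over the sequences $s$ of length $k$ gives $|T\chi_G(x)|\le2^{-k}$. Hence
$T\chi_G(x)=0$. By Lemma \ref{ext}(c), $Tg(x)=0$ for all $g\in\B^\xi(P)$ with
$g(x)=0$. Now take $g=f-f(x)\chi_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primary}]
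Take $P$ from Theorem \ref{cantor}, and let $h=(T\chi_P)|_P$. This Baire-$1$
function has a point of continuity. So there is a Cantor set $P'\subseteq P$ on
which $|h|\ge1/3$ throughout or $|1-h|\ge1/3$ throughout. In the first case $1/h$
is a Lipschitz function of $h$ on $P'$, and thus belongs to $\B^\xi(P')$. The
operator $f\mapsto\chi_{P'}Tf=hf$ is then invertible on $\B^\xi(P')$, a space
isomorphic to $\B^\xi(K)$ by Corollary \ref{milutin}. So the identity factors
through $T$. In the second case it factors through $I-T$.

If $R(T_1+T_2)S=I$, the result just proved, applied to $RT_1S$, shows that the
identity factors through $T_1$ or $T_2$. The operators through which the identity
does not factor are therefore closed under addition. As observed by Dosev and
Johnson \cite{D-J}, they then form an ideal that contains every proper ideal.

Finally, let $X=\B(\Delta)$, where $\Delta$ is the Cantor set. Removing a point
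from $\Delta$ leaves a disjoint sequence of clopen copies of $\Delta$. Hence $X$ is
isomorphic to $\mathbb R\oplus\ell_\infty(X)$, and so to $\ell_\infty(X)$. If
$X=Y\oplus Z$, the identity factors through one of the two projections. Thus $Y$
or $Z$ contains a complemented copy of $X$. By Pe\l czy\'nski's decomposition
method \cite{P}, that summand is isomorphic to $X$. Corollary \ref{milutin}
transfers the conclusion to $\B(K)$.
\end{proof}

The last step uses the fact that a sequence of Baire-$1$ functions on disjoint
clopen sets can be glued together. In a small Baire class this requires a common
bound on the indices, and we have not settled the following.

\begin{problem}
Is $\B^\xi[0,1]$ primary for $1\le\xi<\omega_1$?
\end{problem}

\end{document}
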